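\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\enext}{\mathop{\exists\mathcal X}}
\newcommand{\anext}{\mathop{\forall\mathcal X}}
\newcommand{\euntil}{\mathbin{\exists\mathcal U}}
\newcommand{\auntil}{\mathbin{\forall\mathcal U}}
\newcommand{\untile}{\mathbin{\mathcal U\exists}}
\newcommand{\untila}{\mathbin{\mathcal U\forall}}
\newcommand{\Ppar}{\mathrm{P}^{\mathrm{NP}}_{\parallel}}
\newcommand{\NPNP}{\mathrm{NP}^{\mathrm{NP}}}
\newcommand{\PNPNP}{\mathrm{P}^{\mathrm{NP}^{\mathrm{NP}}}}

\title{{\bf A Short Proof of the Complexity Bounds for\\
Computation Tree Logic with Synchronization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic CTL+Sync of Chatterjee and Doyen adds to CTL two until operators
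in which the position is chosen before the paths. Their main theorem states
that model-checking is in $\PNPNP$ and is hard for $\Ppar$.
We give a short proof of this theorem. The upper bound handles both operators
by one pigeonhole argument on the powers of the transition relation.
The lower bound is a single reduction to the fixed formula $p \untile q$,
and uses neither the Chinese remainder theorem nor any characterization
of $\Ppar$. This reduction also settles two questions left open by Chatterjee
and Doyen: model-checking is $\NPNP$-complete for $p \untile q$, and
$\PNPNP$-complete for the full logic.
\end{abstract}

\section{Introduction}

A branching-time logic such as CTL can require that every execution of a system
reaches a goal, but not that all executions reach it at the same moment.
Chatterjee and Doyen~\cite{CD16} obtained a logic for such requirements,
CTL+Sync, by letting the choice of a position precede the quantification over
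paths. They proved that its model-checking problem belongs to $\PNPNP$ and is
hard for $\Ppar$, the class of problems decidable in polynomial time with
non-adaptive queries to an NP oracle. Almagor, Assa, and Boker~\cite{AAB23}
later studied the logic over one-counter automata, and quote the same upper
bound for finite structures. We know of no other proof of these bounds, and
of no improvement.

The upper bound of~\cite{CD16} relies on powerset constructions and on a
separate algorithm for each of the two new operators. The lower bound has
several stages. First, 3SAT is reduced to the formula $F\forall q$ (``at some
position, all paths satisfy $q$''), using the cycles of Stockmeyer and
Meyer~\cite{SM73} and the Chinese remainder theorem. Many instances are then
merged into one structure, and their answers are combined by a parity formula.
Finally, a criterion of Wagner~\cite{Wagner87} and a theorem of Buss and
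Hay~\cite{BH91} turn this into $\Ppar$-hardness.

\paragraph*{Contributions}
We reprove both bounds (Theorem~\ref{theo:main}). The main simplification comes
from aiming at a larger class. The formula $p \untile q$ says that there is a
position~$k$ such that, for all positions $j<k$, some path passes a test at $j$
and a test at $k$. This is the shape of a sentence $\exists V\,\forall W\,\psi$
with $\psi$ in disjunctive normal form: $k$ encodes an assignment to $V$,
$j$ encodes an assignment to $W$, and the path selects a term of~$\psi$.
The resulting reduction (Lemma~\ref{lem:hard}) is about as large as the first
stage above, and shows $\NPNP$-hardness. As $\Ppar \subseteq \NPNP$ by
definition, the other stages disappear.

For the upper bound we keep the plan of~\cite{CD16}, which is to label the
states bottom-up, guess positions in binary, and use repeated squaring.
We observe that both operators depend only on pairs of powers of the transition
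relation. One argument then covers both, with no powerset structure.

Several ingredients of the reduction are known. Cycles whose lengths are
products of primes come from~\cite{SM73}. Reading a variable as true when its
prime divides a given number is the idea behind Plaisted's encoding of
assignments by roots of unity~\cite{Plaisted84}. The coNP-hardness proof for
$p \untile q$ in~\cite[Lemma~2]{CD16} already lets $j$ range over assignments,
and places the label $q$ so as to make $k$ large. Our step is to let the same
position $k$ also carry an existential assignment.

The proof of Theorem~\ref{theo:main} is entirely contained in
Section~\ref{sec:mc}. Besides the polynomial-time algorithm for CTL, it uses
two textbook facts, stated there. Section~\ref{sec:nested} is not needed for
that proof. It shows that nesting the same reduction matches the upper bound
(Theorem~\ref{theo:complete}).

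\section{CTL + Synchronization}

We use the notation of~\cite{CD16}. A \emph{Kripke structure}
$K = \langle T,\Pi,\pi,R\rangle$ has a finite set $T$ of states, a labeling
$\pi: T \to 2^{\Pi}$ by atomic propositions, and a transition relation
$R \subseteq T \times T$. A \emph{path} from $t$ is an infinite sequence
$t_0 t_1 \dots$ with $t_0 = t$ and $(t_i,t_{i+1}) \in R$ for all $i$.
It has a formula \emph{at position} $i$ if $t_i$ satisfies the formula.
As usual, every state is assumed to have a successor.\footnote{The upper bound
does not depend on this. Otherwise, evaluate $\untila$ and $\untile$ in the
substructure formed by the states from which there is a path. In the remaining
states, $\untila$ holds and $\untile$ fails.}
We write $R^i$ for the $i$-fold composition of $R$, with $R^0$ the identity,
and $R^i(S)$ for the image of a state or set of states $S$ under $R^i$.

\subsection{Syntax and semantics}

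Formulas of CTL+Sync are built from atomic propositions using Boolean
connectives, the CTL operators $\enext$, $\anext$, $\euntil$, $\auntil$ (next
and until, on some path or on all paths), and two \emph{synchronized} operators:
\begin{itemize}
\item $K,t \models \varphi_1 \untila \varphi_2$ if there is $k \geq 0$ such that
every path from $t$ has $\varphi_2$ at position $k$ and $\varphi_1$ at all
positions $0 \leq j<k$.

\item $K,t \models \varphi_1 \untile \varphi_2$ if there is $k \geq 0$ such that
some path from $t$ has $\varphi_2$ at position $k$ and, for each $0 \leq j<k$,
some path from $t$ has both $\varphi_1$ at position $j$ and $\varphi_2$ at
position $k$.
\end{itemize}
In either case we call $k$ a \emph{witness}. For $k \geq 1$ these are the
conditions of~\cite{CD16}. For $k=0$ we have spelled out the intended
requirement that $\varphi_2$ holds in $t$, without which both operators would
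be trivially true.

\subsection{Model-checking}\label{sec:mc}

The \emph{model-checking problem} asks, on input $K$, $t$, and $\varphi$,
whether $K,t \models \varphi$. Hardness refers to polynomial-time many-one
reductions.

\begin{theorem}[\cite{CD16}]\label{theo:main}
Model-checking CTL+Sync is in $\PNPNP$ and is hard for $\Ppar$.
\end{theorem}

\begin{proof}
{\bf Upper bound.}
We compute the set of states satisfying each subformula, innermost first.
Boolean connectives and CTL operators take polynomial time~\cite{CES86}.
For a synchronized operator we make one oracle call per state. It thus suffices
to decide in $\NPNP$ whether there is a witness from a state $t$, given the sets
$S_1$ and $S_2$ of states that satisfy $\varphi_1$ and $\varphi_2$.

By definition, $k$ is a witness if and only if
\[
\alpha(R^k) \quad\text{and}\quad \beta(R^j,R^{k-j}) \text{ for all } 0 \leq j<k,
\]
where $\alpha$ and $\beta$ are the following polynomial-time tests on relations
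$A,B$ over $T$:
\[
\begin{array}{c|c|c}
 & \alpha(A) & \beta(A,B) \\ \hline
\untila & A(t) \subseteq S_2 & A(t) \subseteq S_1 \\
\untile & A(t) \cap S_2 \neq \emptyset & B(A(t) \cap S_1) \cap S_2 \neq \emptyset
\end{array}
\]

There are only $N = 2^{|T|^2}$ relations over $T$, so $R^a = R^{a+d}$ for some
$a \geq 0$ and $d \geq 1$ with $a+d \leq N$. Hence $R^i = R^{i+d}$ for all
$i \geq a$. We claim that if $k \geq 2a$ and $k+d$ is a witness, then $k$ is a
witness. First, $R^k = R^{k+d}$ passes $\alpha$. Second, for $0 \leq j<k$, one
of $j$ and $k-j$ is at least $a$. So the pair $(R^j,R^{k-j})$ equals
$(R^{j+d},R^{k-j})$ or $(R^j,R^{k+d-j})$, and both of these pass $\beta$ because
$k+d$ is a witness. By the claim, the least witness, if there is one, is smaller
than $2a+d \leq 2N$.

The algorithm guesses $k<2N$ in binary, checks $\alpha(R^k)$, and asks an NP
oracle whether some $j<k$ violates $\beta(R^j,R^{k-j})$. It accepts if the check
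succeeds and the answer is no. The exponents have at most $|T|^2+1$ bits, so
repeated squaring computes each power in polynomial time.

{\bf Lower bound.}
We have $\Ppar \subseteq \mathrm{P}^{\mathrm{NP}} \subseteq \NPNP$, so the result
follows from Lemma~\ref{lem:hard} below.
\end{proof}

The lemma uses two classical facts. First, it is $\NPNP$-complete to decide the
truth of a sentence $\exists V\,\forall W\,\psi$, where $V,W$ are disjoint sets
of Boolean variables and $\psi$ is in 3DNF, that is, a nonempty disjunction of
\emph{terms}, each a conjunction of at most three
literals~\cite{Stockmeyer76,Wrathall76}. Second, the $n$th prime is
$O(n \log n)$, by Chebyshev's estimate~\cite{HW}.

\begin{lemma}\label{lem:hard}
Model-checking the fixed formula $p \untile q$ is $\NPNP$-hard.
\end{lemma}

\begin{proof}
Given $\exists V\,\forall W\,\psi$ with $n$ variables, we take the first $n$ odd
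primes as the names of the variables. Each integer $i$ defines an assignment
$\sigma_i$, in which a variable is true if and only if it divides $i$.
Split each term of $\psi$ as $c = c_V \land c_W$ according to its variables.
Let $v_c$ and $w_c$ be the products of the variables occurring in $c_V$ and
in $c_W$. Empty conjunctions are true, and empty products are $1$.

The structure $K$ has, for each term $c$, a cycle with states $(c,i)$ for $i$
modulo $2v_cw_c$, and transitions from $(c,i)$ to $(c,i+1)$. The state $(c,i)$
is labeled
\begin{itemize}
\item by $p$ if $\sigma_i$ satisfies $c_W$;
\item by $q$ if $\sigma_i$ satisfies $c_V$ and $2w_c$ divides $i$.
\end{itemize}
Both conditions depend only on $i$ modulo $2v_cw_c$. An initial state $t_I$,
labeled by $p$ only, has a transition to every state $(c,1)$. Thus the paths from
$t_I$ are the paths $\rho_c$, one for each term, where $\rho_c$ is in state
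$(c,i)$ at position $i \geq 1$. Each cycle has length $O((n \log n)^3)$, so $K$
is computable in polynomial time. We show that the sentence is true if and only
if $K,t_I \models p \untile q$.

Suppose that $\forall W\,\psi$ holds under an assignment $\xi$ to $V$. Let $k$ be
the product of $2$, of all variables in $W$, and of the variables in $V$ that
are true in $\xi$. Then $\sigma_k$ agrees with $\xi$ on $V$, and every $2w_c$
divides $k$. For each $0 \leq j<k$, some term $c$ is satisfied by $\xi$ on $V$
together with $\sigma_j$ on $W$. The path $\rho_c$ has $q$ at position $k$ and
$p$ at position $j$ (for $j=0$, by the label of $t_I$). So $k$ is a witness.

Conversely, let $k$ be a witness. Some path has $q$ at position $k$, so $k$ is
positive and even. Given any assignment $\eta$ to $W$, let $j$ be the product of
the variables in $W$ that are true in $\eta$ and divide $k$. Then $j$ is an odd
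divisor of $k$, hence $1 \leq j<k$. Therefore some $\rho_c$ has $p$ at position
$j$ and $q$ at position $k$. By the label $q$, the assignment $\sigma_k$
satisfies $c_V$, and all variables of $c_W$ divide $k$. On these variables
$\eta$ thus agrees with $\sigma_j$, which satisfies $c_W$ by the label $p$.
So $\sigma_k$ on $V$ together with $\eta$ satisfies $c$. As $\eta$ was arbitrary,
the sentence is true.
\end{proof}

\begin{remark}
The requirement that $2w_c$ divides $i$ prevents a witness from occurring before
the relevant assignments to $W$ have been seen. Take the false sentence
$\forall w\,\lnot w$, with $w=3$. If $q$ were placed at all positive even
positions, then $k=2$ would be a witness. In $K$, a witness must be a positive
multiple of $6$, and every such candidate fails at $j=3$.
\end{remark}

Together with the algorithm in the proof of Theorem~\ref{theo:main},
Lemma~\ref{lem:hard} shows that model-checking $p \untile q$ is
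$\NPNP$-complete. The lower bound in~\cite{CD16} for this formula was
DP-hardness.

\section{Extension of the Lower Bound to Nested Formulas}\label{sec:nested}

To match the upper bound for the full logic, we feed the answer of one copy of
the reduction into the next. Chaining oracle calls by nested formulas is a
method of Laroussinie, Markey, and Schnoebelen~\cite{LMS01}. We start from the
following problem, SNSAT$_2$, which is
$\PNPNP$-complete (see~\cite[Section~3.2]{LMO08}): given Boolean formulas
$\psi_1,\dots,\psi_m$, decide whether $z_m$ is true, where
\[
z_i \;=\; \exists V_i\,\forall W_i\;\psi_i(V_i,W_i,z_1,\dots,z_{i-1})
\qquad (1 \leq i \leq m).
\]

\begin{theorem}\label{theo:complete}
Model-checking CTL+Sync is $\PNPNP$-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{theo:main}, only hardness remains. We first normalize the
instance of SNSAT$_2$. To put $\psi_i$ in 3DNF, apply the usual gate-variable
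translation: add to $W_i$ a variable for each (unary or binary) gate of
$\psi_i$, and state that some gate variable disagrees with its inputs or the
output variable is true. Next, insert after each $z_h$ with $h<m$ a new
definition $z'_h = \lnot z_h$, and replace the positive literals $z_h$ by
$\lnot z'_h$. After renumbering, every $\psi_i$ is in 3DNF and contains the
variables $z_h$ only in literals $\lnot z_h$.

For $1 \leq i \leq d \leq m$, let $K_{i,d}$ be a copy of the structure of
Lemma~\ref{lem:hard} for $\exists V_i\,\forall W_i\,\psi_i$. It has one cycle per
term, built by ignoring the literals $\lnot z_h$. In this copy, rename $q$ to
$q_d$, and give the initial state $t_{i,d}$ an additional label~$r$.
Take the disjoint union of all copies. For each literal $\lnot z_h$ in a term $c$
of $\psi_i$, add a transition from every state of the cycle of $c$ in $K_{i,d}$
to $t_{h,d-1}$, which exists since $h<i \leq d$. Define
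$\varphi_0 = \mathsf{false}$ and
\[
\theta_d = q_d \land \lnot \enext (r \land \varphi_{d-1}),
\qquad
\varphi_d = p \untile \theta_d .
\]
The structure and the formula $\varphi_m$ are computable in polynomial time.
We show by induction on $d \geq 1$ that, for all $i \leq d$, the state $t_{i,d}$
satisfies $\varphi_d$ if and only if $z_i$ is true. The case $i=d=m$ gives the
theorem.

Call a term $c$ of $\psi_i$ \emph{active} if all its literals $\lnot z_h$ are
true. For a state on the cycle of $c$ in $K_{i,d}$, the successors labeled by $r$
are exactly the states $t_{h,d-1}$ such that $\lnot z_h$ occurs in $c$ (there are
none if $d=1$). By the induction hypothesis, this state satisfies $\theta_d$ if
and only if it is labeled by $q_d$ and $c$ is active. Moreover, a path that
leaves $K_{i,d}$ never meets $q_d$ again. So a path from $t_{i,d}$ that has
$\theta_d$ at position $k$ follows the cycle of an active term from position $1$
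to position~$k$.

If no term is active, then $z_i$ is false and $\varphi_d$ fails in $t_{i,d}$.
Otherwise, $\varphi_d$ holds in $t_{i,d}$ if and only if $p \untile q$ holds in
the structure of Lemma~\ref{lem:hard} built from the active terms alone.
These terms, without their literals $\lnot z_h$, form the formula obtained from
$\psi_i$ by substituting the values of $z_1,\dots,z_{i-1}$. By the equivalence
proved in that lemma, $\varphi_d$ holds in $t_{i,d}$ if and only if $z_i$ is true.
\end{proof}

\section{Conclusion}

The operator $\untile$ contains an alternation of two quantifiers over
positions, and one family of cycles is enough to exploit both. This gives a
short proof of the theorem of Chatterjee and Doyen, and shows that their
algorithms have the optimal complexity, both for $p \untile q$ and for the full
logic. Our reductions depend on $\untile$, whereas the longer reduction
of~\cite{CD16} also applies to the fragment without this operator. For that
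fragment, their proof places model-checking in $\mathrm{P}^{\mathrm{NP}}$ and
shows $\Ppar$-hardness, and we do not address the remaining gap.

\end{document}
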